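\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\FR}{\mathcal{F}_R(P)}
\newcommand{\As}{A_{\mathrm s}}
\newcommand{\An}{A_{\mathrm n}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[MVOPs with a ladder relation]{A classification of matrix valued orthogonal polynomials with a ladder relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

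\begin{abstract}
We classify the positive matrix measures on $\R$ whose orthogonal polynomials satisfy a ladder relation for an operator $(\partial_x+A)\rho(x)$, where $A$ is a constant matrix and $\rho$ is a scalar polynomial. Nothing is assumed about the support, the density or the adjoint of the operator. For $\rho=1$ we also find all ladder operators and all positive solutions of the discrete string equations. The classification fails if $A$ may depend linearly on $x$. Finally, we settle Ismail's conjecture on the Lie algebras generated by scalar ladder operators: finite dimension for two consecutive degrees forces a polynomial potential, and finite dimension for one positive degree does not.
\end{abstract}

\maketitle

\section{Introduction}

The theory of matrix valued orthogonal polynomials (MVOPs) goes back to Krein; see \cite{DPS} for a survey. One of its recurring themes is to decide which differential properties of the classical families survive in the noncommutative setting. Ladder relations are among the most useful of these properties. They express the derivative of the polynomial of degree $n$ through a bounded number of its neighbours, and they lead to equations of Painlev\'e type for the recurrence coefficients. In the scalar case, the measures that admit such a relation were determined by Bonan, Lubinsky and Nevai \cite{BN,BLN}.

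For matrix weights, ladder relations have been derived by direct methods \cite{DI} and from Riemann--Hilbert problems \cite{GdIM,BFM}. In the opposite direction, Cantero, Moral and Vel\'azquez \cite{CMV1} proved that a ladder relation for $\partial_x\rho$ is equivalent to a Pearson equation for the moment functional. When the two coefficients of that equation have degrees at most two and one, the positive solutions are diagonalizable. This was conjectured in \cite{DG} and proved in \cite{CMV2}. We do not know of a description of the positive solutions in higher degree.

Our starting point is the work of Dea\~no, Eijsvoogel and Rom\'an \cite{DER}, which is based on the Fourier algebras of Casper and Yakimov \cite{CY}. By \cite[Theorem 3.2]{DER}, if $\D=\partial_x+A$ has the adjoint $-\D+v'(x)$ for a scalar polynomial $v$, then the MVOPs satisfy a lowering relation. This applies to the exponential weights $e^{-v(x)}e^{xA}e^{xA^*}$. For quadratic $v$, the same hypothesis and a prescribed moment of order zero characterize the weight \cite[Theorem 5.2]{DER}. The purpose of this paper is to replace the hypothesis on the adjoint by a necessary and sufficient condition on the measure.

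By a \emph{matrix measure} we mean a positive semidefinite $M_N(\C)$-valued Borel measure $\mu$ on $\R$, with finite moments, such that $\int p\,d\mu\,p^*>0$ for every nonzero row vector polynomial $p$. We write $\langle F,G\rangle=\int F\,d\mu\,G^*$. The monic MVOPs $P(x,n)$ have positive definite squared norms $\cH(n)$ and satisfy
\begin{equation}\label{eq:rec}
xP(x,n)=P(x,n+1)+B(n)P(x,n)+C(n)P(x,n-1),
\end{equation}
with $C(0)=0$ and $C(n)=\cH(n)\cH(n-1)^{-1}$ for $n\geq1$.

The paper is organized as follows. Section \ref{sec:pre} recalls the Fourier algebra and collects two facts about moments. Section \ref{sec:class} contains the main result, Theorem \ref{thm:main}. It describes all matrix measures whose MVOPs satisfy a relation
\[
\rho(x)\bigl(P'(x,n)+P(x,n)A\bigr)=\sum_{j=-\ell}^{\ell}A_j(n)P(x,n+j),\qquad n\geq0.
\]
Between consecutive real zeros of $\rho$, and up to a congruence by a polynomial matrix with constant determinant, such a measure has a density of the form
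\[
\bigoplus_i e^{-v_i(x)}\,Y_i(x)\otimes e^{x\Lambda_i}T_ie^{x\Lambda_i^*}.
\]
Here $v_i'$ is rational, $Y_i$ is a matrix polynomial, and $\Lambda_i,T_i$ are constant. The case $A=0$ classifies the positive semiclassical functionals of \cite{CMV1}. Part of the proof is to show that the moment problem is determinate. Example \ref{ex:discrete} shows that the theorem is false when $A$ is replaced by a matrix polynomial of degree one.

In Section \ref{sec:exp} we take $\rho=1$. We obtain the lowering relation with its exact length, and we show that the Fourier algebra is a direct sum of matrix algebras over the Weyl algebra. In Section \ref{sec:string} we find all positive solutions of the string equations of \cite{DER}, for potentials of any even degree, and we decide when $\cH(0)$ determines the solution.

Section \ref{sec:Lie} concerns the Lie algebras generated by the scalar ladder operators of Chen and Ismail \cite{CI}. As recalled in \cite[\S3]{DER} and \cite[\S1]{GR}, it is conjectured in \cite[\S24.5]{Ismail} that they are finite dimensional only for polynomial potentials. Gallo and Rom\'an \cite{GR} gave a partial answer for Laguerre-type weights, in which the coefficient of the operators that depends on the degree is replaced by a constant. The conjecture can be read for all degrees or for a single one. We prove the first version and disprove the second, on the line and on the half-line.

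\section{Preliminaries}\label{sec:pre}

We follow the conventions of \cite{CY,DER}. Differential operators act from the right, so that $P\cdot(\partial_x+A)\rho=\rho\,(P'+PA)$. Difference operators $M=\sum_{j=-\ell}^{\ell}A_j(n)\delta^j$ act from the left, where $(\delta^j\cdot P)(x,n)=P(x,n+j)$ and terms of negative index are zero. Thus \eqref{eq:rec} reads $L\cdot P=xP$, with $L=\delta+B(n)+C(n)\delta^{-1}$.

A \emph{ladder relation} is an identity $P\cdot\D=M\cdot P$. The differential operators with rational coefficients that occur in ladder relations form the Fourier algebra $\FR$. Such operators preserve polynomials, so their coefficients are polynomials.

The letters $p,q$ denote row vector polynomials, on which $\langle p,q\rangle$ is a scalar product. For a rational matrix $F$ we put $F^*(x)=F(\bar x)^*$, and we call $F$ Hermitian if $F=F^*$. The next lemma is essentially \cite[Theorem 3.7]{CY}. We include the proof because our measures need not be smooth.

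\begin{lemma}\label{lem:adj}
A differential operator $\D$ with polynomial coefficients belongs to $\FR$ if and only if there is another such operator $\D^\dagger$ with $\langle p\cdot\D,q\rangle=\langle p,q\cdot\D^\dagger\rangle$ for all $p,q$.
\end{lemma}
\begin{proof}
Membership in $\FR$ means that $\langle P(\cdot,n)\cdot\D,P(\cdot,m)\rangle=0$ for $|n-m|>\ell$, with $\ell$ fixed. This holds if $\D^\dagger$ exists, because $\D$ and $\D^\dagger$ raise degrees by a bounded amount. Conversely, it implies that $\D$ has an adjoint $\D^\dagger$ as a linear map on row polynomials. Some iterated commutator of $\D$ with $x$ vanishes and $x$ is symmetric, so the same is true of $\D^\dagger$. Hence $\D^\dagger$ is a differential operator with polynomial coefficients.
\end{proof}

Let $\cR$ be the algebra of operators of order zero in $\FR$. It contains $\C[x]$, it is closed under $\dagger$, and $f^\dagger=f^*$ for scalar $f$.

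We shall use distributions that are finite sums of derivatives of complex measures with finite moments. We write $\sigma\equiv\tau$ if two of them have the same moments. This relation is preserved by differentiation and by multiplication by polynomials.

\begin{lemma}\label{lem:pearson}
Let $\rho$ be a real polynomial and suppose that $\D=(\partial_x+A)\rho\in\FR$. Then $V=\D+\D^\dagger$ belongs to $\cR$, and
\begin{equation}\label{eq:pearson}
(\rho\mu)'\equiv\rho\,(A\mu+\mu A^*)-V\mu .
\end{equation}
\end{lemma}
\begin{proof}
We have $x\D-\D x=\rho$, and taking adjoints gives $\D^\dagger x-x\D^\dagger=\rho$. So $V$ commutes with $x$ and has order zero. Now take $F=x^kI$ and $G=I$ in $\langle F\cdot\D,G\rangle+\langle F,G\cdot\D\rangle=\langle FV,G\rangle$.
\end{proof}

\begin{lemma}\label{lem:moments}
\begin{enumerate}[(a)]
\item Let $\nu$ be a scalar complex measure with finite moments $\nu_k$. If $\phi\nu'\equiv\psi\nu$ for polynomials $\phi\neq0$ and $\psi$, then $|\nu_k|\leq c^{k+1}k!$ for some $c$.
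\item Let $\tau$ be a finite sum of derivatives of complex measures $\tau_j$ such that $\int e^{\varepsilon|x|}d|\tau_j|<\infty$ for some $\varepsilon>0$. If $\tau\equiv0$, then $\tau=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) With $\chi=\psi+\phi'$ we have $\int(kx^{k-1}\phi+x^k\chi)\,d\nu=0$ for all $k$. The coefficients of this recursion are $O(k)$. The coefficient of the highest moment is a nonzero constant if $\deg\chi\geq\deg\phi$, and a polynomial of degree one in $k$ otherwise. Hence $|\nu_m|\leq c\,m\max_{j<m}|\nu_j|$ for large $m$, and the bound follows.

(b) The Fourier transform of $\tau$ is analytic near $\R$ and vanishes to infinite order at the origin.
\end{proof}

\section{Classification of the measures with a ladder relation}\label{sec:class}

We fix a real polynomial $\rho\neq0$ and put $\cO=\C[x,1/\rho]$. We write $A=\As+\An$ for the Jordan decomposition of $A$ into commuting diagonalizable and nilpotent parts. Note that $e^{x\An}$ and its inverse are polynomials.

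\begin{theorem}\label{thm:main}
For a matrix measure $\mu$ and $A\in M_N(\C)$, the following are equivalent.
\begin{enumerate}[(i)]
\item $(\partial_x+A)\rho^r\in\FR$ for some $r\geq1$.
\item Outside the zeros of $\rho$, the measure $\mu$ has a smooth density $W$ which satisfies $W'=AW+WA^*-V_0W$ for some $V_0\in M_N(\cO)$.
\item There are an invertible matrix $K$, matrices $S_i\in M_{n_i}(\C)$ and diagonal matrices $\Lambda_i\in M_{m_i}(\C)$ with
\begin{equation}\label{eq:As}
K^{-1}\As K=\bigoplus_i\,(S_i\otimes I+I\otimes\Lambda_i),
\end{equation}
Hermitian matrix polynomials $Y_i\in GL_{n_i}(\cO)$, and real rational functions $v_i'\in\cO$, with the following property. On each component $J$ of $\{x\in\R:\rho(x)\neq0\}$ the measure $\mu$ has the density
\begin{equation}\label{eq:W}
W(x)=U(x)\Bigl(\bigoplus_i e^{-v_i(x)}\,Y_i(x)\otimes e^{x\Lambda_i}T_{i,J}\,e^{x\Lambda_i^*}\Bigr)U(x)^*,
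\end{equation}
where $U(x)=e^{x\An}K$, $v_i$ is a real primitive of $v_i'$ on $J$, and the $T_{i,J}$ are constant Hermitian matrices.
\end{enumerate}
These conditions imply that $\int e^{\varepsilon|x|}\,d\tr\mu<\infty$ for some $\varepsilon>0$.
\end{theorem}

Conditions (ii) and (iii) allow arbitrary point masses at the zeros of $\rho$. In the proof, the positivity of $\dagger$ is used to obtain a semisimple algebra. We take this idea from \cite{CY}, where it is applied to the operators that have the MVOPs as eigenfunctions. We apply it to $\cR$, whose symmetric elements were studied in \cite{DMR}.

\begin{proof}
(iii)$\Rightarrow$(ii). Differentiating \eqref{eq:W} and using \eqref{eq:As}, we obtain (ii) with
\begin{equation}\label{eq:V}
V_0=U\Bigl(\bigoplus_i\bigl(v_i'-Y_i'Y_i^{-1}+S_i+Y_iS_i^*Y_i^{-1}\bigr)\otimes I\Bigr)U^{-1}.
\end{equation}

(ii)$\Rightarrow$(i). Choose $r\geq2$ such that $\rho^{r-1}V_0$ is a polynomial. Put $\D=(\partial_x+A)\rho^r$ and $V=\rho^rV_0-(\rho^r)'$. On each component $J$ we have
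\[
(\rho^r\,pWq^*)'=(p\cdot\D)Wq^*+pW(q\cdot\D)^*-pVWq^*.
\]
The right hand side is integrable, so $\rho^rpWq^*$ has limits at both ends of $J$. At an infinite end the limit is zero because this function is integrable. At a finite end it is zero because $pWq^*$ is integrable and $\rho^{-r}$ is not. Since $\rho^r$ and $V$ vanish at the zeros of $\rho$, point masses there do not contribute, and
\[
\langle p\cdot\D,q\rangle+\langle p,q\cdot\D\rangle=\langle pV,q\rangle .
\]
The left hand side is a Hermitian form, so $V$ is symmetric. Hence $\D^\dagger=V-\D$, and Lemma \ref{lem:adj} applies.

(i)$\Rightarrow$(iii). Replacing $\rho$ by $\rho^r$, we assume that $\D=(\partial_x+A)\rho\in\FR$. For $U=e^{x\An}K$, the map $p\mapsto pU$ is an isometry onto the row polynomials with the measure $U^{-1}\mu\,(U^{-1})^*$. It transforms $\D$ into $(\partial_x+K^{-1}\As K)\rho$. We may therefore assume that $A$ is diagonalizable, and we may make constant changes of basis.

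\smallskip
\emph{Step 1. There are a unital subalgebra $\cA\subset M_N(\C)$ with $[A,\cA]\subset\cA$ and an integer $s\geq0$ such that}
\begin{equation}\label{eq:R}
\rho^s\cA[x]\subset\cR\subset\cA[x].
\end{equation}
Put $\nabla F=F'-[A,F]$. Then $F\D-\D F=\rho\nabla F$, so $\cR$ is stable under $\rho\nabla$. Let $\overline{\cR}$ be the algebra of matrix polynomials $F$ such that $hF\in\cR$ for some scalar polynomial $h\neq0$. It is stable under $\nabla$, because
\[
\rho h^2\nabla F=\rho\nabla(h^2F)-2\rho h'\,hF .
\]
On matrix polynomials of bounded degree, $d/dx$ and $-\operatorname{ad}A$ are the nilpotent and the diagonalizable part of $\nabla$. They are thus polynomials in $\nabla$, and both preserve $\overline{\cR}$. A $\C[x]$-module of matrix polynomials that is stable under $d/dx$ contains the coefficients of its elements. Hence $\overline{\cR}=\cA[x]$ for a subalgebra $\cA$ with $[A,\cA]\subset\cA$.

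Let $h$ generate the nonzero ideal $\{f\in\C[x]:f\cA\subset\cR\}$. For $E\in\cA$ we have $\rho h'E=\rho\nabla(hE)+\rho h[A,E]\in\cR$. So $h$ divides $\rho h'$, and every zero of $h$ is a zero of $\rho$. This proves \eqref{eq:R}.

\smallskip
\emph{Step 2. The structure of $\cA$ and of $\dagger$.}
By \eqref{eq:R}, $\dagger$ extends to an involution of $\cA\otimes\cO$. Since $\langle pFF^\dagger,p\rangle=\langle pF,pF\rangle$ for $F\in\cR$, the equation $FF^\dagger=0$ implies $F=0$. If $E$ lies in the radical of $\cA$ and $F=\rho^sE$, then $FF^\dagger$ is nilpotent and symmetric. It is therefore zero, and so is $E$. Thus $\cA$ is semisimple, and in a suitable basis
\[
\cA=\bigoplus_i M_{n_i}(\C)\otimes I_{m_i}.
\]
The derivation $\operatorname{ad}A$ of $\cA$ is inner. Hence $A=S+\Lambda$, where $S=\bigoplus S_i\otimes I$ lies in $\cA$ and $\Lambda=\bigoplus I\otimes\Lambda_i$ lies in its commutant. Restricting $A$ to $e\otimes\C^{m_i}$, for an eigenvector $e$ of $S_i$, we see that $\Lambda_i$ is diagonalizable. We take it diagonal, which gives \eqref{eq:As}.

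The involution permutes the minimal central idempotents $e_i$ of $\cA\otimes\cO$. It fixes each of them, since $e_ie_i^\dagger\neq0$. So $F\mapsto(F^\dagger)^*$ is an $\cO$-linear automorphism of each $M_{n_i}(\cO)$. By the Skolem--Noether theorem there is $Y_i\in GL_{n_i}(\C(x))$ such that
\[
F^\dagger=Y_iF^*Y_i^{-1},\qquad F\in M_{n_i}(\cO).
\]
Because $F^{\dagger\dagger}=F$, the matrix $Y_i^*$ is a scalar multiple of $Y_i$. Replacing $Y_i$ by $Y_i+Y_i^*$ or by $\ii(Y_i-Y_i^*)$, we make it Hermitian. After multiplication by a real rational function, its entries are polynomials without a common factor. Taking matrix units for $F$, we find that the product of any entry of $Y_i$ with any entry of $Y_i^{-1}$ lies in $\cO$. B\'ezout's identity then gives $Y_i\in GL_{n_i}(\cO)$. We put $Y=\bigoplus Y_i\otimes I$.

\smallskip
\emph{Step 3. Reduction to scalar Pearson equations.}
For $F\in\cR$, the definition of the adjoint gives $F\mu\equiv\mu\,(F^\dagger)^*=\mu\,(Y^{-1}FY)$. Choose an even $t\geq s$ such that $\rho^{t-s}Y^{-1}$ is a polynomial, and put
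\[
Z=\rho^tY^{-1},\qquad\sigma=\mu Z,\qquad\text{so that}\quad\rho^t\mu=\sigma Y .
\]
Take $F=\rho^sE$ with $E\in\cA$, and multiply on the right by $\rho^{t-s}Y^{-1}$. We obtain $E\sigma\equiv\sigma E$. The moments of $\sigma$ therefore lie in the commutant of $\cA$, that is,
\begin{equation}\label{eq:sigma}
\sigma\equiv\bigoplus_i I\otimes\nu_i .
\end{equation}
Here the measure $\nu_i$ is the normalized partial trace over $\C^{n_i}$ of the $i$-th diagonal block of $\sigma$. Since $Z$ commutes with $\Lambda^*$, equation \eqref{eq:pearson} gives
\[
\rho^{t+1}\sigma'\equiv\rho^{t+1}(\Lambda\sigma+\sigma\Lambda^*)+\rho^t(\rho S-V-\rho')\,\sigma+\rho\,\sigma\,Y(S^*Z+Z').
\]
In the last two terms, $\sigma$ is multiplied by elements of $\cA[x]$. We substitute \eqref{eq:sigma} and take partial traces to get
\begin{equation}\label{eq:nu}
\rho^{t+1}\nu_i'\equiv\rho^{t+1}(\Lambda_i\nu_i+\nu_i\Lambda_i^*)-g_i\nu_i,
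\end{equation}
where, with $V=\bigoplus V_i\otimes I$ and $Z_i=\rho^tY_i^{-1}$,
\[
n_ig_i=\rho^t(\tr V_i+n_i\rho')-\rho^{t+1}\tr(S_i+S_i^*)-\rho\tr(Y_iZ_i').
\]
The scalar polynomial $g_i$ is real, because $V_i=Y_iV_i^*Y_i^{-1}$ and the matrices $Y_i,Z_i'$ are Hermitian.

\smallskip
\emph{Step 4. From moments to measures.}
As $\Lambda_i$ is diagonal, each entry of \eqref{eq:nu} is an equation of the kind in Lemma \ref{lem:moments}(a). So the moments of $\sigma$, and hence those of $\rho^t\mu=\sigma Y$, are bounded by $c^{k+1}k!$ for some $c$. The measure $\rho^t\tr\mu$ is positive, so $\int\cosh(\varepsilon x)\rho^t\,d\tr\mu<\infty$ for $\varepsilon<1/c$. This proves the last assertion of the theorem.

By Lemma \ref{lem:moments}(b), the relations \eqref{eq:pearson}, \eqref{eq:sigma} and \eqref{eq:nu} are now equalities of distributions. On a component $J$, \eqref{eq:nu} is a regular linear differential equation. Solving it, we find
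\[
\rho^{-t}\nu_i=e^{-v_i}e^{x\Lambda_i}T_{i,J}\,e^{x\Lambda_i^*}\,dx,\qquad v_i'=\frac{g_i}{\rho^{t+1}}+t\,\frac{\rho'}{\rho}.
\]
Finally, $\mu=\rho^{-t}\sigma Y=\bigoplus Y_i\otimes\rho^{-t}\nu_i$ on $J$, which is \eqref{eq:W}. The $T_{i,J}$ are Hermitian because $\mu$ and the $Y_i$ are.
\end{proof}

\begin{remark}
Higher derivatives give no further measures. If $(\partial_x+A)^m\rho\in\FR$ with $m\geq1$, then $m-1$ commutators with $x$ show that $(\partial_x+A)\rho\in\FR$.
\end{remark}

For $A=0$ the theorem solves the matrix Pearson equation in all degrees. We state the result for ordinary weights. It applies whenever $(W\Phi)'=W\Psi$ for matrix polynomials $\Phi,\Psi$ with $\det\Phi\neq0$.

\begin{corollary}
Let $W$ be a smooth positive definite weight with finite moments on an open interval. Then $W^{-1}W'$ is rational if and only if $W=K\bigl(\bigoplus_ie^{-v_i}Y_i\bigr)K^*$, where $K$ is constant, the $v_i'$ are real rational functions and the $Y_i$ are matrix polynomials.
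\end{corollary}
\begin{proof}
Suppose that $W^{-1}W'$ is rational. Then so is $W'W^{-1}$, and (ii) holds with $A=0$ for a polynomial $\rho$ whose real zeros include the finite endpoints and avoid the interval. By \eqref{eq:As} each $\Lambda_i$ is scalar, so it can be absorbed into $v_i$. Each $T_{i,J}$ is definite, and a change of sign and of $K$ reduces it to $I$. The converse is clear.
\end{proof}

It is natural to ask whether (i) implies (ii) when $A$ is a matrix polynomial. This fails already for $\rho=1$ and $\deg A=1$.

\begin{example}\label{ex:discrete}
Let $g(t)=\exp(-t^2-1/(1-t^2))$ for $|t|<1$, and $g(t)=0$ otherwise. Let $E_k$ be the space of functions $rg$, where $r$ is rational, $r=O(t^k)$ at infinity, and the only finite poles of $r$ are at $\pm1$ and have order at most $2k+2$. Then $\dim E_k=5(k+1)$.

Differentiation maps $E_k$ into $E_{k+1}$. If $(rg)'\in E_0$, then $r$ has no finite poles and vanishes at infinity, so $r=0$. Counting dimensions, we get $E_{k+1}=E_0\oplus\frac{d}{dt}E_k$. Hence $E=\bigcup E_k$ is a free $\C[d/dt]$-module, generated by a basis $g_1,\dots,g_5$ of $E_0$.

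Let $u$ be the column of Fourier transforms $\hat g_j(x)=\int g_j(t)e^{-\ii xt}dt$, which are Schwartz functions. The formula $pu=\hat f$ defines a bijection between row polynomials $p$ and functions $f\in E$. Since $tE_0\subset E_1$, we have $u'=A(x)u$ with $\deg A\leq1$. The operator $\D=\partial_x+A(x)$ corresponds to multiplication of $f$ by $-\ii t$. Now let $\mu$ be the discrete measure with mass $u(\pi k)u(\pi k)^*$ at $\pi k$, for $k\in\mathbb Z$. If $pu=\hat f$ and $qu=\hat h$, then Parseval's identity gives
\[
\langle p,q\rangle=2\int_{-1}^1f(t)\overline{h(t)}\,dt .
\]
So $\mu$ is a matrix measure and $\D^\dagger=-\D$. Its MVOPs satisfy a three-term ladder relation for $\D$, although $\mu$ is purely discrete.
\end{example}

\section{Lowering relations and exponential weights}\label{sec:exp}

We now take $\rho=1$, which is the setting of \cite{DER}.

\begin{theorem}\label{thm:low}
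Let $\mu$ be a matrix measure and $\D=\partial_x+A$. Then $\D\in\FR$ if and only if $\mu$ has on all of $\R$ a density \eqref{eq:W}, subject to \eqref{eq:As}, in which
\begin{itemize}
\item each $v_i$ is a nonconstant real polynomial of even degree with positive leading coefficient,
\item each $Y_i$ is a matrix polynomial, positive definite on $\R$, with constant determinant,
\item each $T_i=T_{i,\R}$ is positive semidefinite.
\end{itemize}
In that case $\D^\dagger=-\D+V$, where $V$ is the polynomial \eqref{eq:V}. If $V$ has degree $d$ and leading coefficient $V_d$, then
\begin{gather*}
P'(x,n)+P(x,n)A=AP(x,n)+\sum_{j=1}^{d}A_{-j}(n)P(x,n-j),\\
A_{-j}(n)=\langle P(\cdot,n)V,P(\cdot,n-j)\rangle\,\cH(n-j)^{-1}.
\end{gather*}
Moreover, $A_{-d}(n)=\cH(n)V_d^*\cH(n-d)^{-1}\neq0$ for $n\geq d$.
\end{theorem}
\begin{proof}
We apply Theorem \ref{thm:main} with $\cO=\C[x]$. Then $v_i$ and $Y_i^{-1}$ are polynomials, and $T_i\neq0$ because $\mu$ is nondegenerate. After changing the signs of both $Y_i$ and $T_i$ if necessary, $T_i$ has a positive eigenvalue. Since $W\geq0$, it follows that $Y_i>0$ and then that $T_i\geq0$. Some diagonal entry of $T_i$ is positive, so $e^{-v_i(x)+cx}$ is integrable for some real $c$. This gives the condition on $v_i$.

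The formula for $\D^\dagger$ was obtained in the proof of (ii)$\Rightarrow$(i). For $1\leq j\leq n$, orthogonality gives
\[
\langle P(\cdot,n)\cdot\D,P(\cdot,n-j)\rangle=\langle P(\cdot,n),P(\cdot,n-j)V\rangle .
\]
This is zero for $j>d$ and equals $\cH(n)V_d^*$ for $j=d$. We have $d\geq1$, since the coefficient of $x^{n-1}$ in $P'+[P,A]$ has trace $nN$.
\end{proof}

\begin{remark}
For $V=v'I$ we recover \cite[Theorem 3.2]{DER}. In general, the matrix Fej\'er--Riesz theorem \cite{RR} gives $Y_i=Q_iQ_i^*$ with $Q_i$ a square matrix polynomial, which must have constant determinant. So $W$ is congruent, by a polynomial matrix with polynomial inverse, to a direct sum of weights $e^{-v_i}e^{x\Lambda_i}T_ie^{x\Lambda_i^*}$. Singular $T_i$ do occur. An example is the rank one weight $e^{-x^2}\left(\begin{smallmatrix}1&e^x\\e^x&e^{2x}\end{smallmatrix}\right)$, with $A=\diag(0,1)$.
\end{remark}

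Next we determine all the ladder relations of these MVOPs. We denote the Weyl algebra by $\Omega$. The behaviour of $\FR$ under polynomial congruences was used for particular weights in \cite{BP}.

\begin{theorem}
Suppose that $\D=\partial_x+A\in\FR$, and let $U$ and $\cA$ be as in the proof of Theorem \ref{thm:main}. Then
\[
\FR=\bigoplus_{j\geq0}\D^j\,U\cA[x]U^{-1}\cong\bigoplus_iM_{n_i}(\Omega).
\]
For $W=e^{-v}e^{xA}e^{xA^*}$, the algebra $K\cA K^{-1}$ is the commutant of $\{e^{x\As}e^{x\As^*}:x\in\R\}$.
\end{theorem}
\begin{proof}
Every operator with polynomial coefficients is uniquely a sum $\sum_{j\leq m}\D^jF_j$, with matrix polynomials $F_j$. If it lies in $\FR$, then $m$ commutators with $x$ give $F_m\in\cR$. By induction, all the $F_j$ lie in $\cR$, which is $U\cA[x]U^{-1}$ by \eqref{eq:R}. After conjugation by $U$, the algebra $\FR$ is generated by $\cA$, $x$ and $\partial_x+\Lambda$. The last two commute with $\cA$ and generate a copy of $\Omega$, so $\FR\cong\cA\otimes\Omega$.

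For the last statement we conjugate by $e^{x\An}$ only. We then have $A=\As$, $\cR=\cA[x]$ and $V=v'I$. Since $V$ is central in $\cR$, the map $\nabla F=F\D-\D F$ commutes with $\dagger$. The polynomial eigenvectors of $\nabla$ are constant, and $\cA$ is spanned by eigenvectors. Hence $E^\dagger$ is constant for $E\in\cA$. By Lemma \ref{lem:moments}(b) we have $EW(x)=W(x)(E^\dagger)^*$ for all $x$, and $x=0$ gives $(E^\dagger)^*=E$. So $E$ commutes with every $W(x)$. Conversely, a constant matrix with this property has the adjoint $E^*$.
\end{proof}

In particular, if $A$ has a single eigenvalue, then every differential operator with polynomial coefficients is a ladder operator for $e^{-v}e^{xA}e^{xA^*}$. If the commutant is trivial, then every ladder relation follows from \eqref{eq:rec} and the lowering relation of \cite{DER}.

\section{Positive solutions of the discrete string equations}\label{sec:string}

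Let $v$ be a real polynomial of even degree $k\geq2$ with positive leading coefficient. We view $L$ as a semi-infinite block matrix and write $v'(L)=\sum_jX_j(n)\delta^j$, with $X_{-1}(0)=0$. The following equations are derived in \cite[\S3]{DER}:
\begin{align}
[B(n),A]&=I+X_{-1}(n)-X_{-1}(n+1),&&n\geq0,\label{eq:s1}\\
[C(n),A]&=C(n)X_0(n-1)-X_0(n)C(n),&&n\geq1,\label{eq:s2}\\
X_0(0)&=A+\cH(0)A^*\cH(0)^{-1}.\label{eq:s3}
\end{align}
For quartic $v$ they are a matrix analogue of the discrete Painlev\'e I equation. We now regard $B,C,\cH$ as unknowns. We call a solution \emph{positive} if $\cH(n)>0$, $B(n)\cH(n)$ is Hermitian, $C(0)=0$ and $C(n)=\cH(n)\cH(n-1)^{-1}$. For the scalar discrete Painlev\'e I equation, the uniqueness of the positive solution is due to Lew and Quarles \cite{LQ} and Nevai \cite{Nevai}.

\begin{theorem}\label{thm:string}
The positive solutions of \eqref{eq:s1}--\eqref{eq:s3} are exactly the recurrence coefficients and squared norms of the weights
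\[
W_T(x)=e^{-v(x)}e^{xA}Te^{xA^*},
\]
where $T\geq0$ and $\xi T\xi^*>0$ for all nonzero row eigenvectors $\xi$ of $\As$. Different matrices $T$ give different solutions.
\end{theorem}
\begin{proof}
The condition on $\xi$ says that $pe^{xA}T$ does not vanish identically for any $p\neq0$, as one sees by separating the exponentials. So it says that $W_T$ is nondegenerate. By the matrix Favard theorem (see \cite{DPS}), positive data $B,C,\cH$ are the recurrence coefficients and squared norms of some matrix measure $\mu$.

Write $v'(L)=X_-+X_0+X_+$ for the splitting into strictly lower, diagonal and strictly upper parts. Put $M=A+X_-$ and $\D=\partial_x+A$. Since $[L,X_-]=-[L,X_0+X_+]$, the commutator $[L,M]$ has only a diagonal and a first subdiagonal. Their entries are
\[
[B(n),A]+X_{-1}(n+1)-X_{-1}(n),\qquad[C(n),A]-C(n)X_0(n-1)+X_0(n)C(n).
\]
Thus \eqref{eq:s1} and \eqref{eq:s2} together say that $[L,M]=I$. The function $E=P\cdot\D-M\cdot P$ satisfies $E(x,0)=0$ and $(L-x)\cdot E=(I-[L,M])\cdot P$. Hence \eqref{eq:s1} and \eqref{eq:s2} are equivalent to $P\cdot\D=M\cdot P$.

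Suppose that this relation holds. As $v'(L)$ is symmetric, $\D^\dagger$ corresponds to the difference operator $\cH A^*\cH^{-1}+X_+$. Applying $V=\D+\D^\dagger$ to $P(x,0)=I$ gives
\[
V(x)=v'(x)I+A+\cH(0)A^*\cH(0)^{-1}-X_0(0).
\]
So \eqref{eq:s3} is equivalent to $V=v'I$. By Theorem \ref{thm:main} and Lemma \ref{lem:moments}(b), relation \eqref{eq:pearson} is then the distributional equation $\mu'=A\mu+\mu A^*-v'\mu$. Therefore $d\mu=W_T\,dx$ for some $T\geq0$.

Conversely, $W_T$ has $V=v'I$, and Theorem \ref{thm:low} gives $P\cdot\D=M\cdot P$. So the three equations hold. Finally, a solution determines the moments, and these determine $T$ by Lemma \ref{lem:moments}(b).
\end{proof}

We can now say how far the characterization by $\cH(0)$ in \cite[Theorem 5.2]{DER} extends beyond quadratic potentials.

\begin{corollary}
Let $\Phi(s)=\int_\R e^{sx-v(x)}dx$. The map that sends a positive solution to $\cH(0)$ is injective if and only if $\Phi(\lambda+\bar\lambda')\neq0$ for all eigenvalues $\lambda,\lambda'$ of $A$. This holds whenever $k=2$ or $A$ has real spectrum. For every $v$ with $k\geq4$, it fails for some diagonal $2\times2$ matrix $A$.
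\end{corollary}
\begin{proof}
We have $\cH(0)=\Phi(\mathcal L)T$, where $\mathcal LT=AT+TA^*$. The eigenvalues of $\mathcal L$ are the numbers $\lambda+\bar\lambda'$, so the condition says that $\Phi(\mathcal L)$ is injective. If it is not, its kernel is closed under $*$ and contains a Hermitian $T_1\neq0$. Then $T=I$ and $T=I+\varepsilon T_1$, for small $\varepsilon>0$, give two solutions with the same $\cH(0)$.

The function $\Phi$ is positive on $\R$, and it has no complex zeros if $k=2$. If $k\geq4$, it is entire of order at most $k/(k-1)<2$. Without zeros it would equal $e^{as+b}$, which is impossible because $\log\Phi$ is strictly convex on $\R$. If $\Phi(s_0)=0$, take $A=\diag(s_0,0)$.
\end{proof}

\section{Lie algebras generated by ladder operators}\label{sec:Lie}

In this section $N=1$, and we write $P_n=P(\cdot,n)$ and $h_n=\cH(n)$. We consider a weight $w=e^{-v}$ on an interval $J$, in one of two cases:
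\begin{itemize}
\item[(R)] $J=\R$, $\rho=1$ and $v=\phi\in C^\infty(\R)$;
\item[(L)] $J=(0,\infty)$, $\rho=x$ and $v=\phi-\alpha\log x$, with $\alpha>0$ and $\phi\in C^\infty([0,\infty))$.
\end{itemize}
We assume that $(1+|v'|)w$ has finite moments. Put $\beta_n=2P_nP_{n-1}/h_{n-1}$, with $\beta_0=0$. The ladder operators of \cite{CI} are $L_{1,n}=\frac d{dx}+b_n$ and $L_{2,n}=-\frac d{dx}+b_n+v'$, where
\[
b_n(x)=\frac12\int_J\frac{v'(x)-v'(y)}{x-y}\,\beta_n(y)w(y)\,dy .
\]
Let $\mathfrak g_n$ be the Lie algebra generated by $\rho L_{1,n}$ and $\rho L_{2,n}$. If $\phi$ is a polynomial, then every $\mathfrak g_n$ is finite dimensional \cite{CI,Ismail}. The conjecture in \cite[\S24.5]{Ismail} concerns the converse.

\begin{theorem}\label{thm:Lie}
The following hold in both cases (R) and (L).
\begin{enumerate}[(a)]
\item If $\mathfrak g_n$ and $\mathfrak g_{n+1}$ are finite dimensional for some $n\geq0$, then $\phi$ is a polynomial.
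\item For every $n\geq1$ there is a real analytic $\phi$, not a polynomial, for which $\mathfrak g_n$ is finite dimensional.
\end{enumerate}
\end{theorem}

The proof uses the functions $f_n=v'+2b_n$.

\begin{lemma}\label{lem:f}
The algebra $\mathfrak g_n$ is finite dimensional if and only if $f_n$ is an exponential polynomial in case (R), and if and only if $xf_n$ is a polynomial in case (L).
\end{lemma}
\begin{proof}
The algebra is spanned by $\rho L_{1,n}$ and the functions $(\rho\frac d{dx})^j(\rho f_n)$, $j\geq0$. So it is finite dimensional if and only if $\rho f_n$ is annihilated by a nonzero polynomial in $\rho\frac d{dx}$. This settles case (R).

In case (L), the function $\psi=xv'$ is smooth on $[0,\infty)$. So is $xf_n$, because
\[
x\,\frac{v'(x)-v'(y)}{x-y}=\frac{\psi(x)-\psi(y)}{x-y}-v'(y).
\]
If a nonzero polynomial in $x\frac d{dx}$ annihilates $xf_n$, then the Taylor series of $xf_n$ at $0$ is a polynomial. The remainder is a finite combination of functions $x^\lambda(\log x)^j$ that vanishes to infinite order at $0$, so it is zero. The converse is clear.
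\end{proof}

For $z\notin\R$ we put
\[
q_n(z)=\int_J\frac{P_n(y)w(y)}{z-y}\,dy,\qquad G_n(z)=1+\int_J\frac{\beta_n(y)w(y)}{z-y}\,dy .
\]
Orthogonality gives
\begin{equation}\label{eq:G}
G_n=1+\frac{2P_{n-1}q_n}{h_{n-1}},\qquad G_{n+1}=-1+\frac{2P_{n+1}q_n}{h_n},
\end{equation}
where the first formula is read as $G_0=1$ when $n=0$.

\begin{proof}[Proof of Theorem \ref{thm:Lie}(a)]
Let $u(x)=\int_J\frac{v'(x)-v'(y)}{x-y}w(y)\,dy$. Writing $\beta_n(y)=\beta_n(x)-(\beta_n(x)-\beta_n(y))$ in the definition of $b_n$, we get
\begin{equation}\label{eq:lin}
f_n=\kappa_nv'+\beta_nu+\gamma_n,\qquad\kappa_n(x)=1-\int_J\frac{\beta_n(x)-\beta_n(y)}{x-y}\,w(y)\,dy,
\end{equation}
where $\kappa_n$ and $\gamma_n$ are polynomials. We also have $G_n=\kappa_n+\beta_nq_0$. The equations \eqref{eq:lin} for $n$ and $n+1$ form a linear system for $v'$ and $u$. By \eqref{eq:G} and \eqref{eq:rec}, its determinant is
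\[
\Delta=G_n\beta_{n+1}-G_{n+1}\beta_n=\beta_{n+1}+\beta_n=\frac{2}{h_n}\,(x-B(n))\,P_n^2 .
\]
All the zeros of $\Delta$ lie in $J$.

In case (L), Lemma \ref{lem:f} shows that $x\Delta v'$ is a polynomial. So $\phi'$ is rational with all its poles in $[0,\infty)$. It is continuous there, so it is a polynomial.

In case (R), the functions $E_1=\Delta v'$ and $E_2=\Delta u$ are exponential polynomials. Since $v'$ and $u$ are continuous on $\R$, they extend to entire functions. The integral defining $u$ is then entire as well, and for $z\notin\R$ it gives
\begin{equation}\label{eq:E}
E_2(z)-E_1(z)q_0(z)=-\Delta(z)\int_\R\frac{v'(y)w(y)}{z-y}\,dy .
\end{equation}
Suppose that a nonzero exponent occurs in $E_1$ or $E_2$, and let $\lambda$ be one of largest modulus. Let $r_1,r_2$ be the polynomial coefficients of $e^{\lambda z}$ in $E_1,E_2$; they are not both zero. Choose a non-real ray close to $\arg z=-\arg\lambda$. On it, $e^{\lambda z}$ grows and exponentially dominates all the other exponentials. The right hand side of \eqref{eq:E} has polynomial growth on this ray, so
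\[
r_2(z)-r_1(z)q_0(z)=O(e^{-c|z|})\quad\text{for some }c>0 .
\]
Up to a polynomial, $r_1q_0$ has the asymptotic expansion $\sum_{j\geq0}z^{-j-1}\int y^jr_1w\,dy$ on the ray. All these integrals must vanish. Hence $r_1=0$ and then $r_2=0$, a contradiction. So $E_1$ is a polynomial, and $v'=E_1/\Delta$ is rational and entire.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lie}(b)]
Put $w_0=1$ in case (R) and $w_0=x^\alpha$ in case (L). We look for a weight $w=w_0|x-\zeta|^2e^{-v_0}$, with $v_0$ a polynomial and $\zeta\notin\R$. For fixed $w$, the map $v'\mapsto f_n$ is linear and preserves polynomials. It sends $1/(x-\zeta)$ to $G_n(\zeta)/(x-\zeta)$, and in case (L) it sends $1/x$ to a multiple of $1/x$. Since $G_n(\bar\zeta)=\overline{G_n(\zeta)}$, the function $\rho f_n$ is a polynomial as soon as $G_n(\zeta)=0$. By Lemma \ref{lem:f}, it suffices to arrange this.

We first consider a finitely supported measure. Define $P_0,\dots,P_{n+1}$ by \eqref{eq:rec} with $B=0$, $C(1)=\dots=C(n-1)=1$ and
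\[
C(n)=-\ii P_n(\ii)/P_{n-1}(\ii).
\]
This number is positive, because $\ii^{-j}P_j(\ii)>0$ for $j\leq n$. The corresponding Gaussian quadrature measure $\tau$ has positive masses at the $n+1$ simple zeros of $P_{n+1}$. For $\tau$ we have $P_{n+1}q_n=h_n$, so \eqref{eq:G} gives
\[
G_n^\tau(z)=\frac{zP_n(z)+C(n)P_{n-1}(z)}{P_{n+1}(z)},\qquad G_n^\tau(\ii)=0 .
\]
We translate $\tau$ so that its atoms $x_0,\dots,x_n$ lie in $J$. Let $\mathbb D$ be a small closed disc in the upper half-plane, centred at the translate of $\ii$, with no zero of $G_n^\tau$ on its boundary.

Let $\omega=\prod_j(x-x_j)$. For $\zeta\in\mathbb D$, let $g_\zeta$ be the real polynomial of degree at most $n$ defined by
\[
\sqrt\pi\,w_0(x_j)|x_j-\zeta|^2e^{-g_\zeta(x_j)}=\tau(\{x_j\})\,|\omega'(x_j)|,\qquad j=0,\dots,n.
\]
For $t\geq1$ put
\[
w_{t,\zeta}(x)=\sqrt t\,w_0(x)\,|x-\zeta|^2\exp\bigl(-t\,\omega(x)^2-g_\zeta(x)\bigr).
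\]
By Laplace's method, the integrals of $y^j$ and of $y^j/(\zeta-y)$ against $w_{t,\zeta}$ tend to those against $\tau$ as $t\to\infty$, uniformly for $\zeta\in\mathbb D$. Let $\Gamma_t(\zeta)$ be the value $G_n(\zeta)$ for the weight $w_{t,\zeta}$. It depends continuously on these integrals for $j\leq2n-1$. So $\Gamma_t$ is continuous on $\mathbb D$ and tends uniformly to $G_n^\tau$. For large $t$ it has nonzero winding number along $\partial\mathbb D$, and hence a zero in $\mathbb D$.
\end{proof}

\begin{example}
Let $w(x)=(1+2x^2)e^{-x^2}$ on $\R$. Then
\[
v'(x)=2x-\frac{4x}{1+2x^2},\qquad b_1(x)=\frac{2x}{1+2x^2},\qquad f_1(x)=2x .
\]
So $\mathfrak g_1$ is the three-dimensional Heisenberg algebra, exactly as for the Hermite weight, although $v$ is not a polynomial. For $n=0$ we have $f_0=v'$, and $v=\cosh x$ is a counterexample in case (R).
\end{example}

\end{document}
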